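\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{condition}{Condition}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Complete Asymptotic Expansion for the\\ Diffusion Exit Problem near a Saddle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
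\maketitle

\section{Introduction}

We study when and where a diffusion with small noise leaves a domain that contains a hyperbolic critical point of the drift. The process solves the It\^o equation
\[
dX_\eps=b(X_\eps)\,dt+\eps\sigma(X_\eps)\,dW,\qquad X_\eps(0)=x,
\]
in $\R^d$, and $\tau_\eps$ is the first time it hits the boundary of a domain $D$. The known limit theorems describe the law of $(\tau_\eps,X_\eps(\tau_\eps))$ to leading order. We expand its density to all orders in $\eps$, in every dimension and for every hyperbolic spectrum with an unstable direction. From the expansion we obtain Gaussian approximations in total variation, with optimal rates.

\subsection{Background and Motivation}

The Freidlin--Wentzell quasipotential \cite{FW} vanishes along the whole unstable manifold, so finer tools are needed near a saddle. Kifer \cite{Kifer} found the logarithmic size of the exit time and the set where the exit point concentrates. The limit law of the centered exit time is due to Day \cite{Day} in the plane and to Bakhtin \cite{B08} for a simple leading eigenvalue. Bakhtin \cite{B11} then found the scaling limit of the exit point for smoothly linearizable saddles with real simple spectrum. The main theorem of the thesis of Almada Monter, obtained with Bakhtin, removes the linearization hypothesis in the plane.

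\begin{theoremA}[{\cite[Section 2.2]{Thesis}, \cite{AB}}]
Let $d=2$. Let $0$ be a saddle with eigenvalues $\lambda>0>-\mu$, whose unstable manifold crosses $\partial D$ transversally at $q_\pm$, and put $\rho=\mu/\lambda$. Let $X_\eps(0)=x_0+\eps^\alpha\xi_\eps$, where $x_0$ is on the stable manifold, $\alpha\in(0,1]$, and $\xi_\eps\to\xi_0$ in law. If $\alpha<1$, assume that $\xi_0$ is almost surely not collinear with $b(x_0)$. Then
\[
X_\eps(\tau_\eps)=q_{\iota_\eps}+\eps^{\min(1,\alpha\rho)}\phi_\eps
\]
with a random sign $\iota_\eps$, and $(\iota_\eps,\phi_\eps,\tau_\eps+\frac\alpha\lambda\log\eps)$ converges in law.
\end{theoremA}

Later work treats a repelling Jordan block \cite{BP}, and long exit times and atypical exit locations for smoothly linearizable repelling points \cite{BC1,BC2}. Closest to our subject, Bakhtin, Chen and Pajor-Gyulai \cite{BCP} use Malliavin calculus to prove local limit theorems near smoothly linearizable planar saddles. The introduction of \cite{BC2} asks for a PDE approach, for the joint law of time and location, and for the extension to saddles. We know of no earlier expansion of the joint density near a saddle beyond its leading term, and of no optimal rate in Theorem~A.

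\subsection{Escape from a Saddle to All Orders}

We prove three theorems.
\begin{enumerate}
\item The joint exit density has a complete expansion in powers of $\eps^2$. The error is relative, and it is uniform up to times of order $\eps^{-2}$. This determines the exit law in total variation up to any power of $\eps$ (Theorem~\ref{thm:main}).
\item In every dimension, linearizing along a suitably chosen orbit approximates the exit law with the optimal total variation error $O(\eps)$ (Theorem~\ref{thm:gauss}).
\item In the plane, the exit law is close in total variation to that of a deterministic passage with one Gaussian perturbation at each end (Theorem~\ref{thm:plane}). For a start on the stable manifold, the convergence in Theorem~A holds in total variation exactly when $\rho\ge1$, and we find the optimal rate (Corollary~\ref{cor:rates}).
\end{enumerate}
Resonances, Jordan blocks and complex eigenvalues are all allowed. The estimates are uniform in the starting point, so they also cover the transition between the saddle case and the Levinson case of \cite{ABL}. We assume more smoothness than \cite{Thesis}: there $b$ is $C^\infty$, $\sigma$ is $C^2$ and $\partial D$ is piecewise $C^2$, while here all three are $C^\infty$.

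The method is a WKB construction. On bounded time intervals such expansions are classical, see Kifer \cite{Kifer76} and Fleming and James \cite{FJ}. We use Hadamard's parametrix for small times and a Vishik--Lyusternik boundary layer \cite{VL}. Large-time WKB constructions near a hyperbolic point appear in semiclassical analysis, in the work of Helffer and Sj\"ostrand \cite{HS} and of Bony, Fujii\'e, Ramond and Zerzeri \cite{BFRZ}. Our main task is to control the action and all the amplitudes uniformly in time and in both endpoints. The only divisors that arise are sums of numbers with positive real parts, which is why resonances cause no difficulty.

\subsection{Organization of the Text}

Section~\ref{sec:setting} fixes the hypotheses and Section~\ref{sec:main} contains the statements. In Section~\ref{sec:proof} we derive the expansion from two lemmas, which are proved in Sections~\ref{sec:action} and~\ref{sec:amp}. Sections~\ref{sec:gauss} and~\ref{sec:plane} treat the Gaussian approximation and the planar case. Section~\ref{sec:conclusion} lists what remains open.

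\section{Setting}\label{sec:setting}

Let $b$ and $\sigma$ be $C^\infty$ and bounded with all derivatives, and let $a=\sigma\sigma^*$ be uniformly positive definite. Let $D\subset\R^d$ be a bounded domain with $C^\infty$ boundary. We write $\nu$ for the signed distance to $\partial D$, positive in $D$, and $n=-\nabla\nu$ for the outer normal. We assume that $0\in D$, that $b(0)=0$, and that $A=Db(0)$ has no eigenvalue on the imaginary axis and at least one with positive real part. Other critical points are allowed.

Let $S^t$ be the flow of $b$. For $x\in D$ put
\[
T(x)=\inf\{t>0:S^tx\in\partial D\},\qquad Y(x)=S^{T(x)}x .
\]
We call $x$ \emph{transversal} if $T(x)<\infty$ and $b\cdot n>0$ at $Y(x)$. Let $\Wc^s$ (respectively $\Wc^u$) be the set of points whose forward (respectively backward) orbit stays in $D$ and tends to $0$. As in Theorem~A, we impose the following throughout.

\begin{condition}
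Every point of $\Wc^u\setminus\{0\}$ is transversal.
\end{condition}

Let $D_*$ be the union of $\Wc^s$ and the set of transversal points. It is open, by Lemma~\ref{lem:paths} below. The starting point ranges over a fixed compact set $\Kc\subset D_*$. A random starting point independent of $W$ is handled by conditioning.

The action of a path $\varphi\in H^1(0,t)$ and the minimal action are
\begin{gather*}
J(\varphi)=\frac12\int_0^t\big\langle\dot\varphi-b(\varphi),a(\varphi)^{-1}(\dot\varphi-b(\varphi))\big\rangle ds,\\
I(t,x,y)=\inf\{J(\varphi):\varphi(0)=x,\ \varphi(t)=y,\ \varphi([0,t])\subset\bar D\}.
\end{gather*}
The function $I$ is lower semicontinuous, by compactness of the level sets of $J$. Let $P_\eps(t,x,y)$ be the transition density of $X_\eps$ killed on $\partial D$. Then $(\tau_\eps,X_\eps(\tau_\eps))$ has the density
\[
f_\eps(t,x,y)=-\frac{\eps^2}{2}\,n\cdot a\nabla P_\eps(t,x,y),\qquad t>0,\ y\in\partial D,
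\]
with respect to $dt\,dS(y)$, where $dS$ is surface measure. The gradient $\nabla$ always acts on $y$. Constants $C,c>0$ may depend on $\Kc$ and on the order of the expansion, but not on $\eps,t,x,y$. The parameter $\eps$ is always small.

\section{Main Result}\label{sec:main}

\begin{theorem}\label{thm:main}
There are numbers $\Lambda_0,\Lambda_1,\dots$, determined by the Taylor series of $a$ and $b$ at $0$, with the following properties. The number $\Lambda_0$ is the sum of the eigenvalues of $A$ with positive real part, counted with multiplicity. For every compact $\Kc\subset D_*$ there are $r>0$ and bounded smooth functions $c_0,c_1,\dots$ on $\{(t,x,y):x\in\Kc,\ y\in\partial D,\ I<r\}$, with $\inf c_0>0$, such that for every $N\ge1$
\begin{equation}\label{eq:main}
f_\eps(t,x,y)=\eps^{-d}\exp\Big(-\frac{I(t,x,y)}{\eps^2}-t\sum_{k=0}^N\Lambda_k\eps^{2k}\Big)
\Big(\sum_{k=0}^{N-1}\eps^{2k}c_k(t,x,y)+O(\eps^{2N})\Big)
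\end{equation}
uniformly on $\{I<r,\ t\le r\eps^{-2}\}$. For every $x\in\Kc$, the exit occurs outside this set with probability at most $e^{-c/\eps^2}$.

In particular, the right side of \eqref{eq:main}, restricted to this set and without its remainder, approximates the exit law with total variation error $O(\eps^{2N})$.
\end{theorem}

The coefficients are given by an explicit recursion in Section~\ref{sec:proof}. To leading order no variational problem needs to be solved. For $x'\in D$ put $\Phi(t)=DS^t(x')$ and
\[
Q(t)=\int_0^t\Phi(t)\Phi(s)^{-1}a(S^sx')\big(\Phi(t)\Phi(s)^{-1}\big)^*ds .
\]
Let $G(\cdot\,;Q)$ be the centered Gaussian density with covariance $Q$. If $T(x')=t$, define
\begin{equation}\label{eq:g}
\begin{split}
\Delta&=|x-x'|+|y-Y(x')|,\\
g_\eps(t,x,y;x')&=b(y)\cdot n(y)\;G\big(y-Y(x')-\Phi(t)(x-x');\,\eps^2Q(t)\big).
\end{split}
\end{equation}
The Gaussian factor is the transition density of the equation linearized along the orbit of $x'$.

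\begin{theorem}\label{thm:gauss}
Given $(t,x,y)$, choose measurably a minimizer $x'$ of $\Delta$ among the points with $T(x')=t$ and $\Delta\le\eps^{2/3}$. Put $g_\eps(t,x,y)=g_\eps(t,x,y;x')$, and put $g_\eps=0$ if there is no such point. Then
\[
\sup_{x\in\Kc}\int_0^\infty\!\!\int_{\partial D}|f_\eps-g_\eps|\,dS\,dt\le C\eps .
\]
The order $\eps$ is attained for a linear planar saddle.
\end{theorem}

Now let $d=2$, let $\lambda,\mu,\rho,q_\pm$ be as in Theorem~A, and fix $x_0\in\Wc^s$. By the normal form theorem (\cite[Section 2, Theorem 3]{IY}, see \cite[Section 2.3]{Thesis}), there are $C^3$ coordinates $(u,v)$ near $0$ in which the flow is
\begin{equation}\label{eq:nf}
\dot u=\lambda u+u^2v\,h_1(u,v),\qquad \dot v=-\mu v+uv^2h_2(u,v),
\end{equation}
with polynomials $h_1,h_2$. The closure of $\Wc^u$ meets the closure of the forward orbit of $x_0$ only at $0$. So we can transport the coordinates by the flow to a neighborhood of the union of these two sets, preserving \eqref{eq:nf}. Write $x_0=(0,v_0)$ and $q_\pm=(\pm R_\pm,0)$. Let $\tilde a$ be the diffusion matrix in these coordinates, and put
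\[
\sigma_0^2=\int_0^\infty e^{-2\lambda s}\tilde a_{11}(0,v_0e^{-\mu s})\,ds,\qquad
\sigma_\pm^2=\int_0^\infty e^{-2\mu s}\tilde a_{22}(\pm R_\pm e^{-\lambda s},0)\,ds .
\]
Near $q_\pm$ the function $v$ is a coordinate on $\partial D$. We record the exit point by its side $\iota_\eps=\pm$ and by $v_\eps=v(X_\eps(\tau_\eps))$. On events where such quantities are undefined, they are given arbitrary values. Let $\eta,\zeta$ be independent standard normal variables, and let
\[
\vartheta(s)=s^{\min(1,\rho)}\ \text{ if }\rho\ne1,\qquad \vartheta(s)=s|\log s|\ \text{ if }\rho=1 .
\]

\begin{theorem}\label{thm:plane}
For $x$ near $x_0$, let $x'=x+(\eps\sigma_0\eta,0)$ in the coordinates $(u,v)$, and let $\iota=\sgn u(x')$. Then
\[
\dtv\Big((\iota_\eps,\tau_\eps,v_\eps),\ \big(\iota,\,T(x'),\,v(Y(x'))+\eps\sigma_\iota\zeta\big)\Big)\le C\,\vartheta(\eps+|x-x_0|).
\]
\end{theorem}

For smooth data this implies Theorem~A for all $\alpha$, see Section~\ref{sec:plane}. It also gives the following rates.

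\begin{corollary}\label{cor:rates}
Let $x=x_0$ and $\bar\tau_\eps=\tau_\eps+\lambda^{-1}\log\eps$. Put
\[
\iota=\sgn\eta,\qquad \tau_*=\frac1\lambda\log\frac{R_\iota}{\sigma_0|\eta|},\qquad \phi_*=\sigma_\iota\zeta+\mathbf 1_{\{\rho=1\}}v_0e^{-\mu\tau_*}.
\]
Then $\dtv((\iota_\eps,\bar\tau_\eps),(\iota,\tau_*))\le C\vartheta(\eps)$ for every $\rho$, and
\[
\dtv\big((\iota_\eps,\bar\tau_\eps,v_\eps/\eps),(\iota,\tau_*,\phi_*)\big)\le C
\begin{cases}
\eps|\log\eps|,&\rho=1,\\
\eps^{\rho-1},&1<\rho<2,\\
\eps,&\rho\ge2.
\end{cases}
\]
For each $\rho\ge1$ the order in the last display is attained by some system. For $\rho<1$ the triple $(\iota_\eps,\bar\tau_\eps,v_\eps/\eps^\rho)$ does not converge in total variation.
\end{corollary}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put $H(y,p)=b(y)\cdot p+\frac12p\cdot a(y)p$ and $B=b+a\nabla I$. The first lemma describes the action.

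\begin{lemma}\label{lem:action}
For small $t_0>0$, and then small $r_0>0$, the set
\[
\Omega=\{(t,x,y)\in(0,\infty)\times\Kc\times\bar D:I<r_0\}
\]
is relatively open and has the following properties.
\begin{enumerate}
\item[(i)] $I$ is smooth on $\Omega$ and $\partial_tI+H(y,\nabla I)=0$. Each point of $\Omega$ has a unique minimizer $\varphi$, which depends smoothly on that point. Moreover $(s,x,\varphi(s))\in\Omega$ and $\dot\varphi(s)=B(s,x,\varphi(s))$ for $0<s\le t$. If $y\in\partial D$, then $t>2t_0$ and $B\cdot n\ge c$.
\item[(ii)] Let $\Omega_0=\{0\le t\le2t_0,\ x\in\Kc,\ |y-x|\le\sqrt{t_0}\}$. The restriction of $I$ to $\Omega\cap\{t\le2t_0\}$ extends to a solution of the same equation on $\Omega_0\cap\{t>0\}$, again denoted by $I$, which is at least $r_0$ outside $\Omega$. The function $tI$ is smooth on $\Omega_0$, and
\begin{equation}\label{eq:short}
tI=\tfrac12\big|a(x)^{-1/2}(y-x-tb(x))\big|^2+O\big((t+|y-x|)^3\big).
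\end{equation}
\end{enumerate}
\end{lemma}

With $\ell_j=\sum_i\partial_ia_{ij}$, the forward Kolmogorov operator is
\[
\Pc=\partial_t-\frac{\eps^2}2a:\nabla^2+(b-\eps^2\ell)\cdot\nabla+\dv b-\frac{\eps^2}{2}\dv\ell .
\]
Apply it to $\exp(-I/\eps^2+\sum_k\eps^{2k}\Theta_k)$ and equate powers of $\eps$. The leading term is the equation for $I$. The other terms give
\begin{equation}\label{eq:transport}
(\partial_t+B\cdot\nabla)\Theta_k=F_k,
\end{equation}
where
\begin{align*}
F_0&=-\dv b-\tfrac12a:\nabla^2I-\ell\cdot\nabla I,\\
F_{k+1}&=\tfrac12a:\nabla^2\Theta_k+\tfrac12\sum_{i+j=k}\nabla\Theta_i\cdot a\nabla\Theta_j+\ell\cdot\nabla\Theta_k+\tfrac12\mathbf 1_{\{k=0\}}\dv\ell .
\end{align*}

\begin{lemma}\label{lem:amp}
Equations \eqref{eq:transport} have smooth solutions on $(\Omega\cup\Omega_0)\cap\{t>0\}$ with the following properties.
\begin{enumerate}
\item[(i)] The functions $\Theta_0+\frac12\log\det(2\pi t\,a(x))$ and $\Theta_k$, $k\ge1$, are smooth on $\Omega_0$ and vanish at $t=0$, $y=x$.
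\item[(ii)] There are numbers $\Lambda_k$, as described in Theorem~\ref{thm:main}, such that on $\Omega\cap\{t\ge t_0\}$ the functions $I$ and $\Theta_k+\Lambda_kt$ are bounded with all their derivatives in $(t,y)$.
\end{enumerate}
\end{lemma}

We now prove the theorem, assuming these two lemmas.

\subsection{The interior approximation}

Fix $N\ge1$ and put
\[
E=\eps^{-d}\exp\Big(-I/\eps^2+\sum_{k=0}^N\eps^{2k}\Theta_k\Big).
\]
The lemmas give $\Pc E=O(\eps^{2N+2})E$ and, on $\Omega$,
\begin{equation}\label{eq:Esize}
E\asymp\eps^{-d}e^{-I/\eps^2-\Lambda_0t},\qquad t_0\le t\le\eps^{-2}.
\end{equation}
Take a smooth nondecreasing function $\omega$ with $t/t_0\le\omega(t)\le2t/t_0$ on $[0,t_0]$ and $\omega=1$ on $[t_0,\infty)$. Let $\chi=\chi_0(\omega(t)I)$, where $0\le\chi_0\le1$ is smooth, equals $1$ on $[0,r_0/2]$ and vanishes on $[3r_0/4,\infty)$. For $t\le t_0$ we use here the extension of $I$ to $\Omega_0$. By \eqref{eq:short} and lower semicontinuity, $\chi E$ extends by zero to a smooth function on $(0,\infty)\times\bar D$.

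Where the derivatives of $\chi$ do not vanish, $I\ge r_0/(2\omega(t))$. Hence all terms containing such derivatives are $o(e^{-r_0/(3\eps^2)})$, even after multiplication by negative powers of $\eps$ and $\omega(t)$. Also, for fixed $\eps$, \eqref{eq:short} and Lemma~\ref{lem:amp}(i) show that $\chi E\,dy$ tends weakly to $\delta_x$ as $t\to0$.

\subsection{The boundary layer}

For any function $w$ we have $\Pc(Ew)=w\Pc E+E\Lc w$, where
\[
\Lc=\partial_t+\Big(B-\eps^2\ell-\sum_{k=0}^N\eps^{2k+2}a\nabla\Theta_k\Big)\cdot\nabla-\frac{\eps^2}2a:\nabla^2 .
\]
Near $\partial D$ write $y=y'-\nu n(y')$ with $y'\in\partial D$, and put $\nu=\eps^2z$. Since $\nabla I$ is bounded for $t\ge t_0$, there is $\nu_0>0$ such that the segment from $y$ to $y'$ stays in $\Omega$ whenever $\chi\ne0$ and $\nu\le\nu_0$. Taylor expansion in $\nu$ gives
\[
\eps^2\Lc=\sum_{j=0}^{N+1}\eps^{2j}\Lc_j+\eps^{2N+4}\mathcal R,\qquad
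\Lc_0=-\frac{n\cdot an}{2}\,(\partial_z^2+\kappa\partial_z),\qquad \kappa=\frac{2B\cdot n}{n\cdot an}\ge c .
\]
These are differential operators in $(t,y',z)$. The coefficients of $\Lc_j$ are polynomials in $z$, whose own coefficients are bounded with all derivatives in $(t,y')$. The coefficients of $\mathcal R$ are bounded by a polynomial in $z$.

Consider the class of functions $\pi e^{-\kappa z}$, where $\pi$ is such a polynomial. Every $\Lc_j$ preserves this class. Since
\[
(\partial_z^2+\kappa\partial_z)(\pi e^{-\kappa z})=(\pi''-\kappa\pi')e^{-\kappa z},
\]
any equation $\Lc_0w=h$ with $h$ in the class has a solution in the class that vanishes at $z=0$. Put $w_0=e^{-\kappa z}$, and solve $\Lc_0w_k=-\sum_{j=1}^k\Lc_jw_{k-j}$ in this way for $1\le k\le N+1$. Let $\chi_1$ be a cutoff equal to $1$ near $0$ and supported in $\nu<\nu_0$, and set
\[
w=1-\chi_1(\nu)\sum_{k=0}^{N+1}\eps^{2k}w_k,\qquad U=\chi Ew .
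\]
Then $w$ is bounded, $w=0$ on $\partial D$, and $\Lc w=O(\eps^{2N+2})$. Consequently
\begin{equation}\label{eq:residual}
|\Pc U|+|\Pc(\chi E)|\le C_1\eps^{2N+2}\chi E+e^{-r_0/(3\eps^2)} .
\end{equation}
On $\partial D$,
\begin{equation}\label{eq:flux}
-\frac{\eps^2}2\,n\cdot a\nabla U=\chi E\sum_{k=0}^{N+1}\eps^{2k}\beta_k,\qquad
\beta_k=-\frac{n\cdot an}2\,\partial_zw_k\big|_{z=0}.
\end{equation}
The functions $\beta_k$ are bounded and do not depend on $N$, and $\beta_0=B\cdot n$.

\subsection{Comparison with the true density}

Let $C_2=2+\sup|\dv b|$ and
\[
\bar U=2C_1\eps^{2N+2}\,t\,\chi E+2e^{C_2t-r_0/(3\eps^2)} .
\]
For $t\le\eps^{-2}$ we have $t\eps^{2N+2}\le\eps^2$, so \eqref{eq:residual} gives $\Pc\bar U\ge|\Pc U|$. The difference $P_\eps-U$ vanishes on $\partial D$ and tends weakly to zero as $t\to0$. Duhamel's formula and the positivity of $P_\eps$ therefore give
\begin{equation}\label{eq:compare}
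|P_\eps-U|\le\bar U,\qquad t\le\eps^{-2}.
\end{equation}

Fix $y\in\partial D$ and $t\in[2t_0,\eps^{-2}]$, and magnify both space and time by $\eps^{-2}$ around $(t,y)$. The operator $\eps^2\Pc$ becomes uniformly parabolic with uniformly smooth coefficients. The local boundary estimate for functions with zero boundary values \cite[Chapter IV, Sections 9--10]{LSU} yields
\[
\eps^2|\nabla(P_\eps-U)|(t,y)\le C\sup\big(|P_\eps-U|+\eps^2|\Pc U|\big),
\]
where the supremum is over a backward cylinder of radius and height $\eps^2$. If this cylinder meets the support of $\chi$, then it lies in $\Omega$, and $E$ varies on it by a bounded factor. Hence
\begin{equation}\label{eq:all}
f_\eps=\chi E\sum_{k=0}^{N-1}\eps^{2k}\beta_k+O\big(\eps^{2N}E\,\mathbf 1_\Omega+e^{C_2t-r_0/(3\eps^2)}\big),\qquad 2t_0\le t\le\eps^{-2}.
\end{equation}

Take any $0<r\le r_0/(6(1+C_2+\Lambda_0))$. On $\{I<r,\ t\le r\eps^{-2}\}$ we have $\chi=1$. By \eqref{eq:Esize}, the last term of \eqref{eq:all} is $O(e^{-r_0/(6\eps^2)})E$ there. This proves \eqref{eq:main}, with $c_k$ defined by the identity of formal series
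\begin{equation}\label{eq:ck}
\sum_k\eps^{2k}c_k=\Big(\sum_k\eps^{2k}\beta_k\Big)\exp\Big(\sum_k\eps^{2k}(\Theta_k+\Lambda_kt)\Big).
\end{equation}
In particular $c_0=(B\cdot n)\,e^{\Theta_0+\Lambda_0t}\ge c$.

It remains to bound the probability of the complement. The exponential martingale inequality gives $\Pp\{\tau_\eps\le2t_0\}\le e^{-c/\eps^2}$. On $\{I\ge r,\ 2t_0\le t\le r\eps^{-2}\}$ the density is exponentially small, by \eqref{eq:Esize} and \eqref{eq:all}. Finally, $\Pp\{\tau_\eps>r\eps^{-2}\}=\int_DP_\eps(r\eps^{-2},x,y)\,dy$ is exponentially small by \eqref{eq:Esize} and \eqref{eq:compare}. \qed

\section{Proof of Lemma \ref{lem:action}}\label{sec:action}

We first show that a path of small action is near $0$ except during two bounded time intervals.

\begin{lemma}\label{lem:paths}
For every $\delta>0$ there are $r_0,T_0,c_*>0$ such that every path $\varphi:[0,t]\to\bar D$ with $\dist(\varphi(0),\Kc)\le r_0$ and $J(\varphi)\le r_0$ satisfies:
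\begin{enumerate}
\item[(a)] $|\varphi(s)|\le\delta$ for $T_0\le s\le t-T_0$;
\item[(b)] $b\cdot n\ge c_*$ at all points $\varphi(s)$ within distance $c_*$ of $\partial D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the closed ball of radius $\delta$ around $0$ lies in $D$, and that every half-orbit contained in it tends to $0$. Let $\varphi_j:[0,t_j]\to\bar D$ satisfy $J(\varphi_j)\to0$ and $\varphi_j(0)\to x\in\Kc$. It suffices to find a subsequence for which (a) and (b) hold with fixed $T_0$ and $c_*$. By Gronwall's inequality, $\varphi_j$ is $o(1)$-close to an orbit on time intervals of bounded length.

If $x$ is transversal, its orbit leaves $\bar D$ right after time $T(x)$. Thus $\limsup t_j\le T(x)$, and both claims follow.

Let $x\in\Wc^s$, and choose $s_*$ such that $|S^sx|<\delta/2$ for $s\ge s_*$. Let $s_j$ be the first time after $s_*$ at which $|\varphi_j|=\delta$. If there is no such time for infinitely many $j$, we are done. Otherwise $s_j\to\infty$. Along a subsequence, $\varphi_j(s_j)$ then converges to a point whose backward orbit stays in the ball. This point is in $\Wc^u\setminus\{0\}$, so it is transversal. The first case now applies to $\varphi_j(s_j+\cdot)$.
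\end{proof}

Applied to orbits, the lemma shows that $D_*$ is open. We shall also use the following consequence of (b).
\begin{quote}
$(\ast)$ Let $\varphi$ be as in Lemma~\ref{lem:paths}, and let $\psi$ be a piecewise $C^1$ path with $|\psi-\varphi|$ and $|\dot\psi-b(\psi)|$ uniformly small. Then $\psi$ can meet $\partial D$ only by crossing it transversally outwards. So if $\psi(t)\in\bar D$, then $\psi(s)\in D$ for all $s<t$.
\end{quote}

The next lemma is a standard consequence of exponential dichotomy.

\begin{lemma}\label{lem:linear}
Let $\Cc_*$ be a matrix with no eigenvalue on the imaginary axis. There is $\delta_0>0$ with the following property. Suppose $|\Cc(s)|\le L$ on $[0,t]$ and $|\Cc(s)-\Cc_*|\le\delta_0$ on $[T_0,t-T_0]$. Then for $q=1,2$, every solution of $\dot z=\Cc z+h$ satisfies
\[
\|z\|_\infty+\|z\|_q+\|\dot z\|_q\le C\big(\|h\|_q+|z(0)|+|z(t)|\big),
\]
with $C=C(\Cc_*,L,T_0)$. There is also a solution, linear in $h$, for which the left side is at most $C\|h\|_q$.
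\end{lemma}

\begin{proof}
Let $\Pi_\pm$ be the unstable and stable spectral projections of $\Cc_*$. Put $\Gamma(s)=e^{s\Cc_*}\Pi_-$ for $s>0$ and $\Gamma(s)=-e^{s\Cc_*}\Pi_+$ for $s<0$. On $[s_1,s_2]=[T_0,t-T_0]$,
\[
z(s)=e^{(s-s_1)\Cc_*}\Pi_-z(s_1)+e^{(s-s_2)\Cc_*}\Pi_+z(s_2)+\int_{s_1}^{s_2}\Gamma(s-s')\big(h+(\Cc-\Cc_*)z\big)(s')\,ds'.
\]
The kernel $\Gamma$ decays exponentially. For small $\delta_0$, Young's inequality lets us absorb the term $(\Cc-\Cc_*)z$. On the two end intervals, or when $t\le2T_0$, we use Gronwall's inequality starting from the endpoints. For the last claim, solve the displayed equation without its first two terms by a Neumann series, and continue the solution to $[0,t]$.
\end{proof}

We use this lemma for $\Cc_*=A$ and for the linearization of Hamilton's equations at $(0,0)$,
\[
\Hc=\begin{pmatrix}A&a(0)\\0&-A^*\end{pmatrix}.
\]
Fix $\delta$ small enough for both. Then fix $T_0$ and $c_*$. From now on only $r_0$ is decreased. Write $\|\xi\|=\|\xi\|_\infty+\|\xi\|_2+\|\dot\xi\|_2$.

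\emph{Existence and uniqueness.} Let $\varphi_0$ be a path in $\bar D$ from $x$ to $y$ with $J(\varphi_0)<r_0$. Consider the ball of all paths $\psi$ in $\R^d$ with the same endpoints and $\|\psi-\varphi_0\|\le\delta_1$. In this ball, $h=\dot\psi-b(\psi)$ satisfies $\|h\|_2\le C(\delta_1+\sqrt{r_0})$. Differentiating twice,
\[
J''(\psi)[\xi,\xi]=\int_0^t\big|a(\psi)^{-1/2}(\dot\xi-Db(\psi)\xi)\big|^2ds+O\big(\|h\|_2\|\xi\|^2\big).
\]
For a small fixed $\delta_1$ and small $r_0$, Lemmas~\ref{lem:paths} and~\ref{lem:linear} give, throughout the ball,
\begin{equation}\label{eq:convex}
|J''[\xi,\xi']|\le C\|\xi\|\|\xi'\|,\qquad J''[\xi,\xi]\ge c\|\xi\|^2\quad\text{if }\xi(0)=\xi(t)=0 .
\end{equation}
So $J$ has a unique minimizer $\varphi$ in the ball.

Let $\psi$ have the same endpoints and $J(\psi)\le r_0$, and suppose that $\psi$ either belongs to the ball or lies in $\bar D$. Apply Lemma~\ref{lem:linear} to $\psi-\varphi_0$, with $\Cc$ the average of $Db$ over the segment between the two paths. This gives $\|\psi-\varphi_0\|\le C\sqrt{r_0}<\delta_1$. Thus $\varphi$ is an interior critical point, and the ball contains every competitor in $\bar D$ of action at most $r_0$.

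It follows that $\varphi$ and $p=a^{-1}(\dot\varphi-b)$ solve Hamilton's equations for $H$. Since $|\dot p|\le C(1+|p|)|p|$ and $\|p\|_2^2\le CJ(\varphi)$, the size of $p$ varies by a bounded factor on intervals of length at most one. Therefore
\begin{equation}\label{eq:p}
\|p\|_\infty\le C\sqrt{J(\varphi)/\min(t,1)} .
\end{equation}
If $t\le2t_0$, then $|\varphi-x|\le Ct_0+C\sqrt{r_0t_0}<\sqrt{t_0}$, so $\varphi$ stays away from $\partial D$. If $t\ge t_0$, then $(\ast)$ and \eqref{eq:p} show that $\varphi(s)\in D$ for $s<t$, and that $\dot\varphi(t)\cdot n\ge c$ when $y\in\partial D$. In both cases $\varphi$ is the unique minimizer in the definition of $I$.

\emph{Smoothness.} By \eqref{eq:convex}, no nonzero Jacobi field vanishes at both ends. The implicit function theorem for $p(0)\mapsto\varphi(t)$ gives a smooth family of extremals for nearby $(t,x,y)$. Those that end in $\bar D$ lie in $\bar D$, because $\varphi$ meets $\partial D$ at most at its endpoint, and transversally. They have action less than $r_0$. Each is a critical point at the center of its own ball, so each is the minimizer.

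Hence $\Omega$ is relatively open and $I$ is smooth up to $\partial D$. The first variation gives $\nabla I=p(t)$ and $\partial_tI=-H(y,p(t))$. Initial segments of minimizers are minimizers, and this completes the proof of (i).

\emph{Small times.} The pair $(\varphi(t\theta),tp(t\theta))$, $0\le\theta\le1$, solves Hamilton's equations for $t\,b\cdot\tilde p+\frac12\tilde p\cdot a\tilde p$, which are smooth down to $t=0$. At $t=0$, $\tilde p(0)=0$, the derivative of the endpoint with respect to $\tilde p(0)$ is $a(x)$. We obtain a family of extremals that is smooth in $(\theta,t,x,y)$ for small $t$ and $|y-x|$, with
\[
\tilde p=a(x)^{-1}(y-x-tb(x))+O\big((t+|y-x|)^2\big).
\]
Its action is $(2t)^{-1}\int_0^1\tilde p\cdot a\tilde p\,d\theta$. This function solves the Hamilton--Jacobi equation and satisfies \eqref{eq:short}. For small $t_0$ the family covers $\Omega_0$, its paths lie in $D$, and by \eqref{eq:p} it contains all the minimizers with $t\le2t_0$ found above. This proves (ii). \qed

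\section{Proof of Lemma \ref{lem:amp}}\label{sec:amp}

By \eqref{eq:short}, the vector field $t\partial_t+tB\cdot\nabla$ is smooth near $(t,y)=(0,x)$. It vanishes at that point, and its linear part is the identity. So small half-balls around the point are backward invariant, and we work in one of them. The function $tF_0+d/2$ is smooth and vanishes at $(0,x)$. Define successively
\begin{align*}
\Theta_0&=-\tfrac12\log\det(2\pi t\,a(x))+\int_0^1\big(tF_0+\tfrac d2\big)(\theta t,x,\varphi(\theta t))\,\frac{d\theta}\theta,\\
\Theta_k&=t\int_0^1F_k(\theta t,x,\varphi(\theta t))\,d\theta,\qquad k\ge1 .
\end{align*}
Since $\varphi(\theta t)$ is smooth in $(\theta,t,x,y)$ and equals $x$ at $\theta=0$, all the integrands are smooth. These functions solve \eqref{eq:transport} and satisfy (i). We continue them to $\Omega$ by
\begin{equation}\label{eq:continue}
\Theta_k(t,x,y)=\Theta_k(t_0,x,\varphi(t_0))+\int_{t_0}^tF_k(s,x,\varphi(s))\,ds .
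\end{equation}

To prove (ii), call a scalar or tensor function $F$ on $\Omega\cap\{t\ge t_0\}$ \emph{tame with limit $F_*$} if it is bounded and
\[
\int_{t_0}^t|F(s,x,\varphi(s))-F_*|\,ds\le C
\]
along all minimizers. A smooth function of tame functions is tame, with the corresponding limit. The orbit $(\varphi,p)$ solves a linear equation whose matrix is close to $\Hc$ on $[T_0,t-T_0]$. So Lemma~\ref{lem:linear} with $q=1$ shows that $y$ and $\nabla I$ are tame with limit $0$.

\begin{lemma}\label{lem:hessian}
The matrices $M=\nabla^2I$ and $\Bc=D_yB$ are tame. The eigenvalues of the limit $\Bc_*=A+a(0)M_*$ are the eigenvalues of $\Hc$ with positive real part.
\end{lemma}

\begin{proof}
For a unit vector $e$, let $(\xi,\pi)$ be the derivative of $(\varphi,p)$ with respect to $y$ in the direction $e$. Then $\xi(0)=0$, $\xi(t)=e$ and $\pi=M\xi$. Moreover $J''[\xi,\xi']=0$ for every $\xi'$ that vanishes at both ends. Let $\xi_0$ vanish on $[0,t-t_0]$ and grow linearly to $e$ afterwards. By \eqref{eq:convex},
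\[
c\|\xi-\xi_0\|^2\le-J''[\xi_0,\xi-\xi_0]\le C\|\xi-\xi_0\| .
\]
Thus $\|\xi\|\le C$, and $e\cdot Me=J''[\xi,\xi]$ is bounded. Hence $M$ is bounded on $\Omega\cap\{t\ge t_0\}$, and $(\xi,\pi)$ is bounded on $[t_0,t]$.

The pair $(\xi,\pi)$ solves a linear equation with matrix $\Hc+O(|\varphi|+|p|)$. Let $\Pi_-$ be the stable projection of $\Hc$. Duhamel's formula gives
\begin{equation}\label{eq:proj}
|\Pi_-(e,Me)|\le Ce^{-ct}+C\int_{t_0}^te^{-c(t-s)}\big(|\varphi(s)|+|p(s)|\big)ds .
\end{equation}

The unstable subspace of $\Hc$ has dimension $d$, and we claim that it is the graph of a matrix $M_*$. Along the linear flow of $\Hc$ we have $\frac d{ds}(\xi\cdot\pi)=\pi\cdot a(0)\pi$. If $(0,\pi_0)$ is an unstable vector, integration over $(-\infty,0]$ gives $\pi\equiv0$. This proves the claim, and it shows that $\pi\mapsto\Pi_-(0,\pi)$ is injective. So
\[
|\Pi_-(e,Me)|=|\Pi_-(0,(M-M_*)e)|\ge c|(M-M_*)e| .
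\]
Apply \eqref{eq:proj} to all initial segments of a minimizer and integrate in time. This shows that $M$ is tame with limit $M_*$, and then $\Bc$ is tame too. Finally, $A+a(0)M_*$ represents the restriction of $\Hc$ to the graph of $M_*$.
\end{proof}

Suppose that a matrix function $\Cc$ satisfies $\int_{t_0}^t|\Cc-\Cc_*|\le C$, where all eigenvalues of $\Cc_*$ have positive real part. By Gronwall's inequality, the propagator of $\dot V=-\Cc V$ from time $s'$ to time $s\ge s'$ is at most $Ce^{-c(s-s')}$. Hence, on $[t_0,t]$,
\begin{equation}\label{eq:ode}
\dot V+\Cc V=h\quad\Longrightarrow\quad\|V\|_\infty+\|V\|_1\le C\big(|V(t_0)|+\|h\|_1\big).
\end{equation}
Applying this to $V-\Cc_*^{-1}F_*$, we obtain the following rule. If $\Cc$ and $F$ are tame, $V$ is bounded at time $t_0$, and $(\partial_t+B\cdot\nabla)V+\Cc V=F$, then $V$ is tame with limit $\Cc_*^{-1}F_*$.

For a $j$-linear form $V$ put
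\[
(\Bc_jV)(e_1,\dots,e_j)=\sum_{i=1}^jV(e_1,\dots,\Bc e_i,\dots,e_j).
\]
The operator $\Bc_j$ is tame. The eigenvalues of its limit are sums of $j$ eigenvalues of $\Bc_*$, so they have positive real parts.

Differentiate the Hamilton--Jacobi equation $j\ge3$ times in $y$. We find that $(\partial_t+B\cdot\nabla+\Bc_j)\nabla^jI$ is a smooth function of $y$ and of the $\nabla^iI$ with $1\le i<j$. By induction, every $\nabla^jI$ with $j\ge1$ is tame. Hence $F_0$ and all its $y$-derivatives are tame.

Next differentiate \eqref{eq:transport} $j\ge1$ times. We find that $(\partial_t+B\cdot\nabla+\Bc_j)\nabla^j\Theta_k$ equals $\nabla^jF_k$ plus products of $y$-derivatives of $B$ with $\nabla^i\Theta_k$, $1\le i<j$. By induction on $k$, and on $j$ for each $k$, all $\nabla^j\Theta_k$ with $j\ge1$ and all $\nabla^jF_k$ with $j\ge0$ are tame. Their limits are computed recursively from the Taylor coefficients of $a$ and $b$ at $0$.

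Let $-\Lambda_k$ be the limit of $F_k$. By \eqref{eq:continue}, $\Theta_k+\Lambda_kt$ is bounded. The equations express time derivatives through $y$-derivatives, so these are bounded as well. Lastly,
\[
\Lambda_0=\tr A+\tfrac12\tr(a(0)M_*)=\tfrac12(\tr A+\tr\Bc_*).
\]
By Lemma~\ref{lem:hessian}, this is the sum of the eigenvalues of $A$ with positive real part. \qed

\section{Proof of Theorem \ref{thm:gauss}}\label{sec:gauss}

We apply the preceding results to a compact neighborhood of $\Kc$ in $D_*$.

\begin{lemma}\label{lem:gauss}
Let $x\in\Kc$, $y\in\partial D$ and $T(x')=t\le r\eps^{-2}$. If $\Delta$ in \eqref{eq:g} is below a small constant, then $I(t,x,y)\le C\Delta^2$ and
\begin{equation}\label{eq:ratio}
f_\eps(t,x,y)=g_\eps(t,x,y;x')\,\exp O\big(\Delta+\eps^{-2}\Delta^3+\eps^2t\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma(s)=S^sx'$. Correct its endpoints linearly on the two end intervals of length $t_0$. By $(\ast)$ the resulting path lies in $\bar D$, so $I\le C\Delta^2$. By Lemma~\ref{lem:linear} and \eqref{eq:p}, the minimizer satisfies $\|\varphi-\gamma\|+\|p\|_\infty\le C\Delta$.

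We have $J(\gamma+\xi)=J_2(\xi)+O(\|\xi\|^3)$, where
\[
J_2(\xi)=\frac12\int_0^t\big|a(\gamma)^{-1/2}(\dot\xi-Db(\gamma)\xi)\big|^2ds .
\]
The minimum of $J_2$ under the conditions $\xi(0)=\xi_0$, $\xi(t)=\xi_1$ is
\begin{equation}\label{eq:form}
\tfrac12\big|Q(t)^{-1/2}(\xi_1-\Phi(t)\xi_0)\big|^2\le C(|\xi_0|^2+|\xi_1|^2).
\end{equation}
Take $\xi_0=x-x'$ and $\xi_1=y-Y(x')$. By Lemma~\ref{lem:linear}, the minimizer of $J_2$ has norm at most $C\Delta$. Since $\varphi$ minimizes $J$ in a ball of fixed radius, we can test each functional on the minimizer of the other. So $I$ equals the left side of \eqref{eq:form} up to $O(\Delta^3)$.

We turn to the amplitude. Primes denote values along $\gamma$, which is the minimizer for $(t,x',Y(x'))$ and has zero momentum. Its Jacobi fields with $\xi(0)=0$ satisfy $\xi=Q\pi$, so $M'=Q^{-1}$. From $\dot Q=Db\,Q+Q\,Db^*+a$ we get $F_0'=-\frac12\frac d{ds}\log\det Q$. Matching at $s=0$,
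\begin{equation}\label{eq:det}
\Theta_0(t,x',Y(x'))=-\tfrac12\log\det(2\pi Q(t)).
\end{equation}

Lemma~\ref{lem:linear} with $q=1$, applied to the difference of the two Hamiltonian orbits, gives $\|\varphi-\gamma\|_1+\|p\|_1\le C\Delta$. Both $M$ and $M'$ solve the Riccati equation $\dot M+H_{yy}+H_{yp}M+MH_{py}+MaM=0$ along their orbits. Subtracting,
\[
\tfrac d{ds}(M-M')+(\Bc')^*(M-M')+(M-M')\Bc=O(|\varphi-\gamma|+|p|).
\]
At time $t_0$, both $M-M'$ and $\Theta_0-\Theta_0'$ are $O(\Delta)$, by smoothness for small times. So \eqref{eq:ode} gives $\int_{t_0}^t|M-M'|\le C\Delta$. Then \eqref{eq:continue} shows that $\Theta_0(t,x,y)$ differs from \eqref{eq:det} by $O(\Delta)$. Finally $B\cdot n=b\cdot n+O(\Delta)$, and \eqref{eq:ratio} follows from \eqref{eq:main} with $N=1$.
\end{proof}

Next we show that, after decreasing $r$, every $(t,x,y)$ with $y\in\partial D$ and $I<r$ admits a point $x'$ with
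\begin{equation}\label{eq:shadow}
T(x')=t,\qquad\Delta\le C\sqrt I .
\end{equation}
This is a shadowing argument. The path $\gamma=\varphi+\xi$ is an orbit if
\[
\dot\xi=Db(\varphi)\xi-(\dot\varphi-b(\varphi))+\big[b(\varphi+\xi)-b(\varphi)-Db(\varphi)\xi\big].
\]
The bracket has $L^2$ norm $O(\|\xi\|^2)$ and Lipschitz constant $O(\|\xi\|)$. The last claim of Lemma~\ref{lem:linear} and the contraction principle give a solution with $\|\xi\|\le C\sqrt I$. By $(\ast)$ and the bound $b(y)\cdot n(y)\ge c_*$, we have $|T(\gamma(0))-t|\le C\sqrt I$. So $x'=S^{T(\gamma(0))-t}\gamma(0)$ satisfies \eqref{eq:shadow}.

Let $\mathcal G=\{I<r,\ t\le1/\eps\}$. By Theorem~\ref{thm:main}, its complement has probability $O(\eps)$. Comparing \eqref{eq:main} for $\eps$ and for $2\eps$, we get $(1+I/\eps^2)^2f_\eps\le Cf_{2\eps}$ on $\mathcal G$. Now let $\Delta$ denote the infimum over all $x'$ with $T(x')=t$. Since $f_{2\eps}$ is a probability density, \eqref{eq:shadow} gives
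\[
\iint_{\mathcal G}\big(\Delta+\eps^{-2}\Delta^3+\eps^2t\big)f_\eps\,dS\,dt\le C\eps .
\]
For $t\le1/\eps$ and $\Delta\le\eps^{2/3}$, Lemma~\ref{lem:gauss} shows that we are in $\mathcal G$ and bounds $|f_\eps-g_\eps|$ by a multiple of this integrand. Where $\Delta>\eps^{2/3}$, the same bound holds because $g_\eps=0$. For $t>1/\eps$, \eqref{eq:det} and Lemma~\ref{lem:amp} give $|g_\eps|\le C\eps^{-d}e^{-\Lambda_0t}$, which contributes $o(\eps)$. This proves the upper bound. Its sharpness is shown in Section~\ref{sec:sharp}. \qed

\section{Proof of Theorem \ref{thm:plane} and Corollary \ref{cor:rates}}\label{sec:plane}

We work in the coordinates $(u,v)$. Formula \eqref{eq:ratio} remains valid in them. Indeed, the bounded quadratic form \eqref{eq:form} is invariant as a form on tangent vectors, and its arguments change by $O(\Delta^2)$. The Jacobians at $y$ and at $Y(x')$ cancel up to a factor $1+O(\Delta)$.

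\subsection{The deterministic passage}

Let $x'=(u',v')$ be near $x_0$ with $u'\ne0$. Put $\iota=\sgn u'$, $t=T(x')$ and
\[
k(s)=e^{-\lambda(t-s)-\mu s},\qquad m=m(t)=\int_0^tk(s)\,ds .
\]
The orbit of $x'$ stays close to the axes, so $\dot u/u\ge\lambda/2$ and $\frac d{ds}|v|\le-\mu|v|/2$. Thus $\int|uv|\le C$. By \eqref{eq:nf}, $|u(s)|\le Ce^{-\lambda(t-s)}$ and $|v(s)|\le Ce^{-\mu s}$, and then $\int|uv|\le Cm$. Using also $e^{-\lambda t}+e^{-\mu t}\le Cm$, we obtain
\begin{equation}\label{eq:orbit}
u(s)=\iota R_\iota e^{-\lambda(t-s)}(1+O(m)),\qquad v(s)=v'e^{-\mu s}(1+O(m)),\qquad m\asymp\vartheta(|u'|).
\end{equation}

Let $\dot p=-Db^*p$ along this orbit. By \eqref{eq:nf}, the vector $\bar p=(e^{-\lambda(t-s)}p_1,e^{-\mu s}p_2)$ satisfies $|\dot{\bar p}|\le Ck(s)|\bar p|$. Since $m$ is small, we may prescribe $p_1(0)$ and $p_2(t)$. Let $p^1$ and $p^2$ be the solutions with data $(1,0)$ and $(0,1)$. Integrating $\bar p_1$ from $0$ and $\bar p_2$ from $t$, we get
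\begin{align*}
p^1(s)&=\big(e^{-\lambda s}(1+O(m)),\ O(e^{-\lambda t}m(t-s))\big),\\
p^2(s)&=\big(O(e^{-\mu t}m(s)),\ e^{-\mu(t-s)}(1+O(m))\big).
\end{align*}
These differ from $(e^{-\lambda s},0)$ and $(0,e^{-\mu(t-s)})$ by $O(m)$ in $L^2(0,t)$.

Let $\Xi$ be the matrix with rows $p^1(t),p^2(t)$. Then $\Xi\Phi(t)\Phi(s)^{-1}$ has rows $p^1(s),p^2(s)$. Therefore
\begin{gather}
\Xi=\begin{pmatrix}e^{-\lambda t}(1+O(m))&0\\O(m)&1\end{pmatrix},\qquad \Xi\Phi(t)e_1=e_1,\label{eq:Xi}\\
\Xi Q(t)\Xi^*=\Big(\int_0^tp^i\cdot\tilde a\,p^j\,ds\Big)_{i,j}=\begin{pmatrix}\sigma_0^2&0\\0&\sigma_\iota^2\end{pmatrix}+O(m+|v'-v_0|).\label{eq:cov}
\end{gather}
For the last equality, insert \eqref{eq:orbit} into $\tilde a$ and note that each of $e^{-2\lambda s}|u(s)|$, $e^{-2\mu(t-s)}|v(s)|$ and $e^{-\lambda s-\mu(t-s)}$ has integral $O(m)$.

By \eqref{eq:Xi}, $\Phi(t)e_1=e^{\lambda t}(e_1+O(m))$. At the exit point $b=\iota\lambda R_\iota e_1+O(m)$. Hence
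\begin{equation}\label{eq:dT}
\partial_uT(x')=-\frac{n\cdot\Phi(t)e_1}{n\cdot b}=-\frac{\iota\,e^{\lambda t}}{\lambda R_\iota}(1+O(m)).
\end{equation}

\subsection{The total variation bounds}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Put $\eps'=\eps+|x-x_0|$ and $Z=(\eta,\zeta)$. The set
\[
\{|Z|\le|\log\eps'|,\ |u(x')|\ge\eps^2\}
\]
has Gaussian measure $1-O(\eps')$. On this set $t\le C|\log\eps|$ and $m\le C\vartheta(\eps')(1+|\eta|)$. Map $Z$ to $(t,y)$, where $t=T(x')$ and $y$ is the boundary point near $q_\iota$ with $v(y)=v(Y(x'))+\eps\sigma_\iota\zeta$. By \eqref{eq:dT} this map is injective, and
\[
dt\,dv=\frac{\eps^2\sigma_0\sigma_\iota e^{\lambda t}}{\lambda R_\iota}(1+O(m))\,d\eta\,d\zeta .
\]
We have $\Delta\le C\eps|Z|$ and $b\cdot n\,dS=\lambda R_\iota(1+O(m+\eps|\zeta|))\,dv$. By \eqref{eq:Xi},
\[
\Xi\big(y-Y(x')-\Phi(t)(x-x')\big)=\eps(\sigma_0\eta,\sigma_\iota\zeta)+O(\eps m|Z|).
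\]
Insert these facts, \eqref{eq:cov} and $\det\Xi=e^{-\lambda t}(1+O(m))$ into \eqref{eq:ratio}. In the variable $Z$, the true exit law has the density
\[
\frac1{2\pi}\exp\Big(-\frac{|Z|^2}2+O\big(\vartheta(\eps')(1+|Z|^3)\big)\Big)
\]
on our set, where the error term is bounded. So the two probability laws differ by $O(\vartheta(\eps'))$ in $L^1$ on a set that has measure $1-O(\eps')$ under one of them. This proves the theorem.
\end{proof}

To recover Theorem~A, take $x=x_0+\eps^\alpha\xi_\eps$. Then $\eps^{-\alpha}u(x')$ converges in law to
\[
u_*=\nabla u(x_0)\cdot\xi_0+\mathbf 1_{\{\alpha=1\}}\sigma_0\eta,
\]
which is almost surely nonzero. By \eqref{eq:orbit}, $T(x')+\frac\alpha\lambda\log\eps$ and $\eps^{-\alpha\rho}v(Y(x'))$ converge jointly to $\lambda^{-1}\log(R_\iota/|u_*|)$ and $v_0(|u_*|/R_\iota)^\rho$. Adding $\eps\sigma_\iota\zeta$ gives the exponent $\min(1,\alpha\rho)$.

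\begin{proof}[Proof of the upper bounds in Corollary \ref{cor:rates}]
We use the random variables of Theorem~\ref{thm:plane} with $x=x_0$, and we may restrict to $|\eta|\le|\log\eps|$. Put $\tilde\eta=\iota R_\iota e^{-\lambda T(x')}/(\eps\sigma_0)$. Then $T(x')+\lambda^{-1}\log\eps$ is given by the formula for $\tau_*$, with $\tilde\eta$ in place of $\eta$. By \eqref{eq:orbit} and \eqref{eq:dT}, both $\tilde\eta/\eta$ and $d\tilde\eta/d\eta$ equal $1+O(m)$, where $m\le C\vartheta(\eps)(1+|\eta|)$. A change of variables gives $\dtv(\tilde\eta,\eta)\le C\vartheta(\eps)$. This proves the first bound.

Given $\tilde\eta$, the rescaled exit coordinate is normal with variance $\sigma_\iota^2$ and mean
\begin{equation}\label{eq:mean}
\eps^{\rho-1}v_0(\sigma_0|\tilde\eta|/R_\iota)^\rho(1+O(m)).
\end{equation}
The distance between two normal laws with this variance is at most a constant times the difference of their means. This gives the three remaining bounds.
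\end{proof}

\subsection{Sharpness}\label{sec:sharp}

If $\rho<1$, the weak limit of $(\iota_\eps,\bar\tau_\eps,v_\eps/\eps^\rho)$ is $(\iota,\tau_*,v_0e^{-\mu\tau_*})$. This law is carried by two curves, while the exit law has a density. So there is no convergence in total variation.

If $1<\rho<2$ and $x_0\ne0$, then \eqref{eq:mean} gives $\Pp\{v_0v_\eps>0\}\ge\frac12+c\eps^{\rho-1}$, while the limiting probability is $\frac12$. So the order $\eps^{\rho-1}$ is attained for every such system.

For the other cases take $x=0$, and let $b=(\lambda u,-\mu v)$ and $a$ be constant in $D$. Then $I=\frac12y\cdot Q^{-1}y$, $\Theta_0=-\frac12\log\det(2\pi Q)$, and $\Theta_k=0$ for $k\ge1$. Theorem~\ref{thm:main} gives
\[
f_\eps=(b+aQ^{-1}y)\cdot n\;G(y;\eps^2Q)\,(1+O(\eps^2)).
\]
Write $t=s-\lambda^{-1}\log\eps$ and $v=\eps\phi$, with $(s,\phi)$ in a compact set. There $g_\eps=b\cdot n\,G(y;\eps^2Q)$.

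First let $a$ be the identity, let $\rho\ge2$, and let $\partial D$ be the line $u=1+v$ near $q_+=(1,0)$. Then $Q^{-1}$ is diagonal, with entries $2\lambda\eps^2e^{-2\lambda s}$ and $2\mu$ up to factors $1+O(\eps^2)$. Also $n\,dS=(1,-1)\,dv$. We find
\[
f_\eps/g_\eps=1-2\rho\eps\phi+O(\eps^2),
\]
and the ratio of the density of $(\bar\tau_\eps,v_\eps/\eps)$ on the side $+$ to its limit is
\[
1+\eps\phi\,(1-\rho-2\lambda e^{-2\lambda s})+O(\eps^2).
\]
So the order $\eps$ is attained, both in Theorem~\ref{thm:gauss} and in Corollary~\ref{cor:rates}.

Now let $\lambda=\mu$, $a_{11}=a_{22}=1$ and $a_{12}=\frac12$, and let $\partial D$ be the line $u=1$ near $q_+$. Then $Q_{12}=t/2$, and the ratio of the density to its limit is
\[
1+2\lambda\,\eps|\log\eps|\,\phi\,e^{-2\lambda s}+O(\eps).
\]
So the order $\eps|\log\eps|$ is attained. This completes the proofs of Theorem~\ref{thm:gauss} and Corollary~\ref{cor:rates}.

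\section{Conclusion}\label{sec:conclusion}

For smooth data, Theorem~\ref{thm:main} determines the exit law near any hyperbolic saddle or source up to an error smaller than every power of $\eps$. Three questions remain.

Each order of the expansion uses only finitely many derivatives, but we have not proved convergence in total variation when $\sigma$ and $\partial D$ are merely $C^2$.

The pointwise formula stops at time $r\eps^{-2}$. Our hypotheses allow attractors in $D$, which can govern later exits. When $\{0\}$ is the only invariant set in $\bar D$, we expect \eqref{eq:main} to hold for all times, with the principal Dirichlet eigenvalue in place of $\sum_k\Lambda_k\eps^{2k}$.

Finally, along a heteroclinic connection between two saddles, the uniform convexity \eqref{eq:convex} fails, because a shift of the transition time costs almost no action. An expansion for heteroclinic networks would have to integrate \eqref{eq:main} over the intermediate times.

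\end{document}
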